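\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=32mm,right=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{On the discrepancy of sums of four arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f:\{1,\dots,N\}\rightarrow\{-1,1\}$ be a two-colouring. By theorems of P\v{r}\'iv\v{e}tiv\'y and Hebbinghaus, for every fixed $k\geq 2$ there are arithmetic progressions $P_1,\dots,P_k$ such that
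\[
\Big|\sum_{\substack{1\leq x\leq N\\ x\in P_1+\cdots+P_k}}f(x)\Big|\gg\sqrt{N},
\]
while for a random colouring all these sums are $O(\sqrt{N\log N})$. We prove that $\sqrt N$ is not the true order when $k\geq 4$: the discrepancy of sums of four arithmetic progressions, divided by $\sqrt N$, tends to infinity. The same holds for any weight whose $\ell^2$ mass is spread out. We also show that no polynomial with unimodular coefficients has square root cancellation on all Bohr sets of rank two. The proof uses the Host--Kra structure theorem and gives no rate of growth.
\end{abstract}

\section{Introduction}
Let $[N]:=\{1,\dots,N\}$ and let $f:[N]\rightarrow\C$ be a function, extended by zero to $\Z$. We denote by $\mathcal P_N$ the family of arithmetic progressions $\{a+jd:0\leq j<L\}$ with $a\in\Z$ and $d,L\in[N]$. For $k\geq1$ we put
\[
D_k(f):=\max_{P_1,\dots,P_k\in\mathcal P_N}\Big|\sum_{x\in P_1+\cdots+P_k}f(x)\Big|,
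\qquad
\disc_k(N):=\min_{f:[N]\rightarrow\{-1,1\}}D_k(f).
\]
Thus $\disc_k(N)$ measures how evenly one colouring can split all the sums of $k$ progressions. For $k=1$ its order of magnitude is known.

\begin{thm}[Roth \cite{Ro}, Matou\v{s}ek--Spencer \cite{MS}]
One has $\disc_1(N)\asymp N^{1/4}$.
\end{thm}

Roth's lower bound comes from a mean square computation. Mean square bounds also give the right order for Cartesian products of progressions \cite{DSW}, for progressions modulo a prime \cite{FXZ1} and for progressions in the grid $[N]^d$ \cite{FXZ2}.

The case $k\geq2$ was introduced by Hebbinghaus \cite{He1}, who obtained the lower bound $N^{k/(2k+2)}$. This was raised to $\sqrt N$ by P\v{r}\'iv\v{e}tiv\'y \cite{Pr} for $k\geq 3$, and by Hebbinghaus \cite{He2} for $k=2$. Together with the bound for a random colouring, their results give
\begin{equation}
\sqrt N\ll\disc_k(N)\ll_k\sqrt{N\log N}\qquad(k\geq2).
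\label{eq:known}
\end{equation}
The lower bound is again a mean square estimate. These papers leave open whether it is sharp, as it is for $k=1$: can one colour $[N]$ so that every sum of $k$ progressions has imbalance $O_k(\sqrt N)$?

\subsubsection*{Sums of four progressions, Bohr sets and main results}
We answer this question in the negative for every $k\geq4$.

\begin{thm}
For every $k\geq4$ one has
\[
\lim_{N\rightarrow\infty}\frac{\disc_k(N)}{\sqrt N}=\infty.
\]
\label{thm:colour}
\end{thm}

Like Roth's theorem, the result has a version for sets of arbitrary density.

\begin{thm}
For every $B>0$ there exists $n_0$ with the following property. If $A\subset[N]$ and $n_0\leq|A|\leq N-n_0$, then there are $P_1,\dots,P_4\in\mathcal P_N$ such that $E=(P_1+\cdots+P_4)\cap[N]$ satisfies
\[
\Big||A\cap E|-\frac{|A||E|}{N}\Big|\geq B\sqrt{|A|\Big(1-\frac{|A|}N\Big)}.
\]
\label{thm:sets}
\end{thm}

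Write $\T:=\R/\Z$ and $e(t):=e^{2\pi it}$. The Rudin--Shapiro signs \cite{Ru} satisfy $\sum_{x\in P}f(x)e(x\theta)\ll\sqrt N$ uniformly in $\theta\in\T$ and $P\in\mathcal P_N$. No sequence has this property once progressions are replaced by Bohr sets of rank two.

\begin{thm}
Let $B>0$ and let $N$ be large enough in terms of $B$. For every $f:[N]\rightarrow\C$ with $|f|=1$ on $[N]$ there exist $\theta,\xi,\eta\in\T$ and arcs $I,J\subseteq\T$ such that
\[
\Big|\sum_{x:\ x\xi\in I,\ x\eta\in J}f(x)e(x\theta)\Big|\geq B\sqrt N.
\]
\label{thm:bohr}
\end{thm}

All three theorems come from one property of the Fourier transform $\widehat f(\theta):=\sum_xf(x)e(x\theta)$. If $\widehat f$ is bounded by a constant times $\|f\|_2$, then a smoothed form of the double sum
\[
\sum_{0<|a|,|b|<H}\frac{\widehat f(\theta+a\xi+b\eta)}{ab}
\]
must be much larger than $\|f\|_2$ for a positive proportion of the triples $(\theta,\xi,\eta)$. Roughly speaking, there are two possibilities. Either the values $\widehat f(\theta+a\xi+b\eta)$ are independent enough for us to bias their signs towards $\sgn(ab)$, or they have a nilpotent structure, and then they contain the pattern $e(\beta ab)$ for any $\beta$ we like. In both cases the sum grows at least like $\log H$.

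\subsubsection*{Remarks and related works}
\begin{itemize}
\item[$i)$] We argue by compactness, so we obtain no explicit function tending to infinity in Theorem \ref{thm:colour}, and we do not determine the exact order of $\disc_k(N)$. We also do not improve \eqref{eq:known} for $k=2,3$. The sumsets in the proof are all proper, so the results remain true if the elements of $P_1+\cdots+P_k$ are counted with multiplicity.
\item[$ii)$] Paley \cite{Pa} produced large incomplete sums by smoothing their Fourier expansion with the Fej\'er kernel and prescribing the signs of the Fourier coefficients. Signs are prescribed in the same way by Montgomery \cite{Mo} for Fekete polynomials and by Bonolis \cite{Bo} for Kloosterman and Birch sums, using the Riemann hypothesis over finite fields. We use this technique in the first of the two cases above. Since our $f$ is arbitrary, the independence has to come from ergodic theory, and we exploit it with a Riesz product.
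\item[$iii)$] In the second case a single sum over $a$ would not be enough. Indeed $\sum_{0<|a|<H}e(Q(a))/a$ is bounded uniformly over real polynomials $Q$ of given degree, by a theorem of Arkhipov and Oskolkov \cite{AO}. The logarithmic growth of the double sum for the phase $e(\beta ab)$ is a discrete form of Fefferman's example \cite{Fe}. We therefore need three frequencies $\theta,\xi,\eta$, and they cost four progressions.
\item[$iv)$] A decomposition into an independent part and a nilpotent part, for processes invariant under both translations and dilations, was proved by Frantzikinakis \cite{Fr}. We do not use that theorem, but we use the same tools: the results of Furstenberg, Host--Kra, Leibman and Ziegler recalled in Section \ref{sec:tame}.
\end{itemize}

\subsection{Notation and statement of the general result}
For $t$ in $\R$ or $\T$ we write $\|t\|$ for the distance to the nearest integer. Norms of functions on $\Z$ are taken with respect to counting measure, and $\meas$ is the Haar probability measure on $\T^3$. The Euclidean length of a vector $z$ is $|z|$.

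\begin{defn}
A sequence of functions $f_j:[N_j]\rightarrow\C$ is \textit{spread} if $\|f_j\|_2=1$ for all $j$ and $\|f_j\|_\infty\rightarrow0$.
\end{defn}
Since $1\leq N_j\|f_j\|_\infty^2$, this forces $N_j\rightarrow\infty$.

\begin{examp}
The following sequences are spread.
\begin{itemize}
\item[$i)$] Any sequence with $|f_j|=N_j^{-1/2}$ on $[N_j]$ and $N_j\rightarrow\infty$.
\item[$ii)$] The normalized balanced functions
\[
f_j=\frac{1_{A_j}-|A_j|/N_j}{\sqrt{|A_j|(1-|A_j|/N_j)}}
\]
of sets $A_j\subset[N_j]$ with $\min(|A_j|,N_j-|A_j|)\rightarrow\infty$.
\end{itemize}
\end{examp}

Hence Theorems \ref{thm:colour} and \ref{thm:sets} follow from the inequality $D_{k+1}\geq D_k$ and the next result.

\begin{thm}
If $(f_j)$ is spread, then $D_4(f_j)\rightarrow\infty$.
\label{thm:main}
\end{thm}

\begin{defn}
For an integer $H\geq2$ we set
\[
w_a:=\frac1a\Big(1-\frac{|a|}H\Big)\quad(0<|a|<H),\qquad \psi_H(t):=\sum_aw_ae(at).
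\]
Sums involving $w_a$ always run over $0<|a|<H$. For $(\theta,\xi,\eta)\in\T^3$ we define
\begin{equation}
T_Hf(\theta,\xi,\eta):=\sum_{a,b}w_aw_b\widehat f(\theta+a\xi+b\eta)=\sum_xf(x)e(x\theta)\psi_H(x\xi)\psi_H(x\eta).
\label{eq:T}
\end{equation}
\end{defn}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:bohr}}
\subsubsection*{First step: the smoothed sawtooth function}

\begin{lem}
For every $H\geq2$:
\begin{itemize}
\item[$i)$] $\psi_H(0)=0$, $\int_0^1|\psi_H'|\leq4\pi$ and $\sup|\psi_H|\leq4\pi$;
\item[$ii)$] $\sum_a|w_a|\geq2\log H-2$;
\item[$iii)$] $\big|\sum_{a,b}w_aw_be(\frac{ab}{4H})\big|\geq\pi\log H-24$.
\end{itemize}
\label{lem:saw}
\end{lem}
\begin{proof}
We have $\psi_H=2ig$ with $g(t)=\sum_{a\geq1}w_a\sin(2\pi at)$. Moreover $g'=\pi(\Phi_H-1)$, where
\[
\Phi_H(t)=\frac1H\Big(\frac{\sin\pi Ht}{\sin\pi t}\Big)^2
\]
is the Fej\'er kernel. As $\Phi_H$ is non-negative with integral $1$, we get $(i)$. Part $(ii)$ holds because $\sum_{a\geq1}w_a\geq\log H-1$.

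For $0<t\leq1/2$ we have $\Phi_H(t)\leq1/(4Ht^2)$, so
\[
g(t)=\pi\Big(\frac12-t-\int_t^{1/2}\Phi_H\Big)\geq\pi\Big(\frac12-t-\frac1{4Ht}\Big).
\]
In particular $g(\frac b{4H})\geq\pi(\frac14-\frac1b)$ for $1\leq b<H$. The sum in $(iii)$ equals $4i\sum_{b\geq1}w_bg(\frac b{4H})$, so its modulus is at least $\pi(\log H-1)-4\pi\sum_{b\geq1}b^{-2}\geq\pi\log H-24$.
\end{proof}

\subsubsection*{Second step: from sumsets to Bohr sets}
We now bound $T_Hf$ in terms of $D_4(f)$. The first lemma is implicit in \cite{He2}, and we include a short proof.

\begin{lem}
For every $f:[N]\rightarrow\C$ one has $\|\widehat f\|_\infty\leq1152\,D_2(f)$.
\label{lem:sup}
\end{lem}
\begin{proof}
Let $\theta\in\R$. The lattice $\{(x/N,x\theta-y):x,y\in\Z\}$ has covolume $1/N$, and its non-zero vectors have length at least $1/N$. Take a reduced basis $v_1,v_2$, so that $|v_1||v_2|\leq2/N$, and consider the vectors
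\[
j_1v_1+j_2v_2,\qquad j_i\in\Z,\quad 0\leq j_i\leq\frac1{12|v_i|}.
\]
There are at least $N/288$ of them. They have length at most $1/6$, so they correspond to distinct integers $x$. Let $E$ be the set of these integers. Then $E$ is a sum of two members of $\mathcal P_N$, and every $x\in E$ satisfies $|x|\leq N/6$ and $\|x\theta\|\leq1/6$. Hence $|\sum_{x\in E}e(-x\theta)|\geq|E|/2\geq N/576$. Finally,
\[
\widehat f(\theta)\sum_{x\in E}e(-x\theta)=\sum_{z\in\Z}e(z\theta)\sum_{x\in z+E}f(x),
\]
and on the right there are at most $2N$ non-zero terms, each bounded by $D_2(f)$.
\end{proof}

We index the coordinates of $\R^4$ by $0,1,2,3$ and denote the standard basis by $\mathbf e_0,\dots,\mathbf e_3$. The next lemma allows us to prescribe, approximately, three of the four pairs of faces of a lattice box.

\begin{lem}
For all $\varepsilon,\delta>0$ there exists $M$ with the following property. Every lattice $\Lambda\subset\R^4$ of covolume $1$ with no non-zero vector shorter than $\delta$ has a basis $v_0,\dots,v_3$, with dual basis $v_0^*,\dots,v_3^*$, such that
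\[
|v_i|,|v_i^*|\leq M\quad(0\leq i\leq3),\qquad\Big|\frac{v_i^*}{|v_i^*|}-\mathbf e_i\Big|<\varepsilon\quad(1\leq i\leq3).
\]
\label{lem:basis}
\end{lem}
\begin{proof}
First fix $\Lambda$. Let $\Lambda^*$ be the dual lattice, and let $C_i$ be the open cone of the vectors $u\neq0$ with $|u/|u|-\mathbf e_i|<\varepsilon$. We choose $u_i\in\Lambda^*\cap C_i$ for $i=1,2,3$ in turn, in such a way that $u_1,\dots,u_i$ is part of a basis of $\Lambda^*$.

Suppose that $u_1,\dots,u_{i-1}$ have been chosen. The quotient $Q$ of $\Lambda^*$ by the subgroup they generate is free of rank $5-i\geq2$. Since $C_i$ is an open cone, it contains some $u\in\Lambda^*$ whose image in $Q$ is non-zero. This image is a multiple of $q_1$ for some basis $q_1,q_2,\dots$ of $Q$. Let $u'\in\Lambda^*$ be a lift of $q_2$. For every integer $r$ the image of $ru+u'$ in $Q$ is primitive, and $ru+u'\in C_i$ when $r$ is large. We take $u_i=ru+u'$.

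Complete $u_1,u_2,u_3$ to a basis $u_0,\dots,u_3$ of $\Lambda^*$ and let $(v_i)$ be the dual basis. If $A\in\SL_4(\R)$ is close to the identity, the basis $(Av_i)$ of $A\Lambda$ still satisfies the condition on the directions. So one value of $M$ works in a neighbourhood of $\Lambda$, and we conclude by Mahler's compactness criterion.
\end{proof}

\begin{lem}
There is an absolute constant $C_0$ with the following property. Let $H\geq2$ and $0<\delta\leq1/2$, and let $N$ be large enough in terms of $H$ and $\delta$. Then every $f:[N]\rightarrow\C$ satisfies
\[
\meas\{\alpha\in\T^3:|T_Hf(\alpha)|>C_0D_4(f)\}\leq8\delta^4.
\]
\label{lem:transfer}
\end{lem}
\begin{proof}
Fix a smooth function $\rho$ supported in $(-1,1)$ with $\sum_{m\in\Z}\rho(y-m)=1$, and a smooth function $\omega$ supported in $[-2,2]$ and equal to $1$ on $[0,1]$. Put
\[
\phi_1(y):=\rho(y)e(y),\qquad\phi_2(y)=\phi_3(y):=\rho(y)\psi_H(y).
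\]
By Lemma \ref{lem:saw}, the integrals $\int|\phi_i'|$ are bounded by an absolute constant.

Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be vectors of $\R^4$ with $|\lambda_i-\mathbf e_i|\leq1/10$. For $z\in\R^4$ we have
\begin{equation}
|z_0|\leq2\ \text{ and }\ |\lambda_i\cdot z|\leq1\ \ (1\leq i\leq3)\quad\Longrightarrow\quad|z|\leq8,
\label{eq:bounded}
\end{equation}
because these conditions give $|z|\leq5+\frac3{10}|z|$. We define a smooth function on $\R\times\T^3$ by
\[
\Psi_\lambda(y_0,y):=\omega(y_0)\sum_{m\in\Z^3}\prod_{i=1}^3\phi_i\big(\lambda_i\cdot(y_0,y-m)\big).
\]
For $\mathbf e=(\mathbf e_1,\mathbf e_2,\mathbf e_3)$, formula \eqref{eq:T} reads $T_Hf(\alpha)=\sum_xf(x)\Psi_{\mathbf e}(x/N,x\alpha)$. By \eqref{eq:bounded}, as $\lambda\rightarrow\mathbf e$ the function $\Psi_\lambda-\Psi_{\mathbf e}$ and each of its derivatives tend to $0$ uniformly, with support in a fixed compact set. Hence its Fourier transform tends to $0$ in $L^1(\R\times\Z^3)$. Choose $\varepsilon=\varepsilon(H)\leq1/10$ so that this $L^1$ norm is at most $1$ whenever $|\lambda_i-\mathbf e_i|<\varepsilon$ for all $i$. For such $\lambda$, Fourier inversion and Lemma \ref{lem:sup} give
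\begin{equation}
\Big|T_Hf(\alpha)-\sum_xf(x)\Psi_\lambda(x/N,x\alpha)\Big|\leq\|\widehat f\|_\infty\leq1152\,D_4(f).
\label{eq:tilt}
\end{equation}

Now consider the lattice
\[
\Lambda_\alpha:=\{(x/N,x\alpha-m):x\in\Z,\ m\in\Z^3\}
\]
of covolume $1/N$, and the homomorphism $p:\Lambda_\alpha\rightarrow\Z$ given by $p(z)=Nz_0$. If $\Lambda_\alpha$ has a non-zero vector shorter than $\delta N^{-1/4}$, then there is an integer $0<x<\delta N^{3/4}$ with $\|x\alpha_i\|<\delta N^{-1/4}$ for $i=1,2,3$. The set of such $\alpha$ has measure at most $8\delta^4$. Let $\alpha$ lie outside this set. Applying Lemma \ref{lem:basis} to $N^{1/4}\Lambda_\alpha$, we obtain a basis of $\Lambda_\alpha$ with
\[
|v_i|\leq MN^{-1/4},\qquad|v_i^*|\leq MN^{1/4},\qquad M=M(H,\delta),
\]
such that \eqref{eq:tilt} holds for $\lambda_i:=v_i^*/|v_i^*|$.

Let $I_1,I_2,I_3\subset[-1,1]$ be intervals of length at most $1/4$, and put
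\[
R:=\{z\in\Lambda_\alpha:\ \lambda_i\cdot z\in I_i\ (1\leq i\leq3),\ \ |v_0^*\cdot z|\leq8MN^{1/4}\}.
\]
We make three observations.
\begin{itemize}
\item[$i)$] The integers $v_i^*\cdot z$ are the coordinates of $z$ in the basis $(v_i)$. So $R$ is obtained by restricting each coordinate to an interval containing at most $16MN^{1/4}+1$ integers. Also $|p(v_i)|\leq MN^{3/4}$, and $p(v_i)\neq0$ once $|v_i|<1$. Thus, for large $N$, the set $p(R)$ is empty or is a sum of four members of $\mathcal P_N$.
\item[$ii)$] The map $p$ is injective on $R$. Indeed, a non-zero element of its kernel has the form $(0,m)$ with $m\in\Z^3$. If $m_i$ is a coordinate of largest modulus, then $|\lambda_i\cdot(0,m)|\geq\frac45|m_i|>\frac14$.
\item[$iii)$] If $p(z)\in[N]$, the last condition in the definition of $R$ follows from the first three, by \eqref{eq:bounded}.
\end{itemize}
Consequently
\[
\Big|\sum_{z\in\Lambda_\alpha}f(p(z))\prod_{i=1}^31_{I_i}(\lambda_i\cdot z)\Big|=\Big|\sum_{x\in p(R)}f(x)\Big|\leq D_4(f).
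\]
By subdivision, the left hand side is at most $8^3D_4(f)$ for arbitrary intervals $I_i\subset[-1,1]$. Since $\phi_i(y)=\int_{-1}^1\phi_i'(r)1_{[r,1]}(y)\,dr$ for all $y\in\R$, we deduce
\[
\Big|\sum_xf(x)\Psi_\lambda(x/N,x\alpha)\Big|=\Big|\sum_{z\in\Lambda_\alpha}f(p(z))\prod_{i=1}^3\phi_i(\lambda_i\cdot z)\Big|\leq8^3D_4(f)\prod_{i=1}^3\int|\phi_i'|.
\]
Together with \eqref{eq:tilt}, this proves the lemma with a constant independent of $H$.
\end{proof}

It remains to show that $T_Hf$ does take large values.

\begin{prop}
Let $(f_j)$ be spread, with $\sup_j\|\widehat f_j\|_\infty<\infty$. For every $B>0$ there exists $H\geq 2$ such that
\[
\limsup_{j\rightarrow\infty}\ \meas\{\alpha\in\T^3:|T_Hf_j(\alpha)|>B\}>0.
\]
\label{prop:large}
\end{prop}

We first deduce the two theorems from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:main}]
If the theorem fails, we may pass to a subsequence on which $D_4(f_j)\leq B_0$. The functions $\widehat f_j$ are then uniformly bounded, by Lemma \ref{lem:sup}. Since $\delta$ is arbitrary in Lemma \ref{lem:transfer}, for each fixed $H$ the measure of the set where $|T_Hf_j|>C_0B_0$ tends to $0$. This contradicts Proposition \ref{prop:large}.
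\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bohr}]
If the theorem fails, then after normalization there is a spread sequence $(f_j)$ for which all the sums in the statement are at most $B$. The choice $I=J=\T$ gives $\|\widehat f_j\|_\infty\leq B$. For $0\leq t<1$ we have $\psi_H(t)=\int_0^1\psi_H'(r)1_{[r,1)}(t)\,dr$. So \eqref{eq:T} and Lemma \ref{lem:saw} give $|T_Hf_j|\leq16\pi^2B$ everywhere and for all $H$. This again contradicts Proposition \ref{prop:large}.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:large} via a limiting system}
We will read the two-dimensional array $\widehat f_j(\theta+a\xi+b\eta)$ along a discrete line of slope $\sqrt2$. This retains two-dimensional information while producing an action of $\Z$.

For an integer $n\geq1$ let $n'$ be the integer nearest to $n\sqrt2$. We call a pair $(n,m)$ of positive integers \textit{admissible} if $nm'\neq mn'$. Since $n'/n\rightarrow\sqrt2\neq m'/m$, for each $m$ the pair $(n,m)$ is admissible for all large $n$.

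\begin{defn}
A \textit{marked system} $(Y,\mu,S,t)$ is an invertible measure preserving system $(Y,\mu,S)$ on a standard probability space, together with a measurable map $t:Y\rightarrow\T$ such that $t\circ S=t+\sqrt2$.

A function $F\in L^\infty(\mu)$ is \textit{$B$-tame} if, for every $H\geq2$ and every admissible pair $(n,m)$, the inequality
\begin{equation}
\Big|\sum_{a,b}w_aw_bF(S^{an+bm}y)\Big|\leq B
\label{eq:tame}
\end{equation}
holds for almost every $y$ such that
\begin{equation}
H\big(\|n\sqrt2\|+\|m\sqrt2\|\big)<\|t(y)\|.
\label{eq:window}
\end{equation}
\end{defn}
The distribution of $t$ is invariant under an irrational rotation, so it is the Lebesgue measure. In Section \ref{sec:tame} we prove the following.

\begin{prop}
In an ergodic marked system, a $B$-tame function which is orthogonal to all the eigenfunctions of $S$ vanishes almost everywhere.
\label{prop:tame}
\end{prop}

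\begin{proof}[Proof of Proposition \ref{prop:large}]
Suppose that, for some $B$ and every $H$,
\begin{equation}
\meas\{\alpha\in\T^3:|T_Hf_j(\alpha)|>B\}\longrightarrow0.
\label{eq:contra}
\end{equation}
Let $\Delta\subset\C$ be a closed disc containing the values of all the $\widehat f_j$. On the compact space $Y=\Delta^\Z\times\T$ define $S((y_h)_h,r)=((y_{h+1})_h,r+\sqrt2)$, and let $F$ and $t$ be the coordinates $y_0$ and $r$. Let $\mu_j$ be the image of Lebesgue measure on $\T^3\times[0,1)$ under
\[
(\theta,\xi,\eta,r)\longmapsto\Big(\big(\widehat f_j(\theta+h\xi+\lfloor r+h\sqrt2\rfloor\eta)\big)_{h\in\Z},\ r\Big).
\]
This map intertwines $S$ with the measure preserving transformation
\[
(\theta,\xi,\eta,r)\longmapsto\big(\theta+\xi+\lfloor r+\sqrt2\rfloor\eta,\ \xi,\ \eta,\ \{r+\sqrt2\}\big),
\]
so $\mu_j$ is $S$-invariant. After passing to a subsequence, $\mu_j$ converges weakly to an $S$-invariant probability measure $\mu$. We check three properties of $\mu$.

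\smallskip
$i)$ \textit{One has $\int|F|^2d\mu=1$.} This holds for each $\mu_j$ by Parseval's identity, and $F$ is continuous.

\smallskip
$ii)$ \textit{The function $F$ is $B$-tame.} Fix $H$ and an admissible pair $(n,m)$. If \eqref{eq:window} holds with $t(y)=r$, then $\lfloor r+(an+bm)\sqrt2\rfloor=an'+bm'$ for $|a|,|b|<H$. Hence, at the image of $(\theta,\xi,\eta,r)$, the sum in \eqref{eq:tame} equals
\[
T_Hf_j(\theta,\ n\xi+n'\eta,\ m\xi+m'\eta).
\]
Since $nm'\neq mn'$, the argument of $T_Hf_j$ is uniformly distributed in $\T^3$. The set $O\subset Y$ on which \eqref{eq:window} holds and \eqref{eq:tame} fails is open. Therefore $\mu(O)\leq\liminf_j\mu_j(O)=0$, by \eqref{eq:contra}.

\smallskip
$iii)$ \textit{Let $m\geq1$ and $F_m:=\overline F\cdot(F\circ S^m)$. Then $\int\overline{F_m}\cdot(F_m\circ S^n)\,d\mu=0$ for all large $n$.} Put $V_h=(1,h,\lfloor r+h\sqrt2\rfloor)\in\Z^3$. The slope $\lfloor r+m\sqrt2\rfloor/m$ takes only two rational values, whereas $\lfloor r+n\sqrt2\rfloor/n\rightarrow\sqrt2$ uniformly in $r$. So, for large $n$, the vectors $V_0,V_m,V_n$ are linearly independent for every $r\in[0,1)$. Fix such an $n$ and compute the integral with respect to $\mu_j$. For fixed $r$, integration over $(\theta,\xi,\eta)$ gives
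\[
\sum_{x_1V_0-x_2V_m-x_3V_n+x_4V_{n+m}=0}f_j(x_1)\overline{f_j(x_2)}\,\overline{f_j(x_3)}f_j(x_4).
\]
The linear system has rank $3$, so its integer solutions are the multiples of a single vector. If this vector has a zero coordinate, the sum vanishes because $f_j(0)=0$. Otherwise H\"older's inequality bounds it by $\|f_j\|_4^4\leq\|f_j\|_\infty^2$, which tends to $0$. This proves $(iii)$.

\smallskip
By $(iii)$ and the mean ergodic theorem, the conditional expectation of $F_m$ on the $S$-invariant sets is zero. Thus almost every ergodic component $\nu$ of $\mu$ satisfies $\int F_m\,d\nu=0$ for all $m\geq1$. Tameness consists of countably many almost everywhere conditions, so $(ii)$ also passes to almost every component. By $(i)$ we can choose a component $\nu$ which has both properties and for which $F\neq0$ in $L^2(\nu)$.

The functions $F\circ S^m$ are pairwise orthogonal in $L^2(\nu)$. If $g$ is an eigenfunction, then $|\int(F\circ S^m)\overline g\,d\nu|$ does not depend on $m$, so it is zero by Bessel's inequality. This contradicts Proposition \ref{prop:tame}.
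\end{proof}

\section{Tame functions}
\label{sec:tame}
\subsubsection*{Results from ergodic theory}
An \textit{$s$-step nilsystem} is a space $X=G/\Gamma$, where $G$ is a nilpotent Lie group of class at most $s$ and $\Gamma$ is a discrete cocompact subgroup, equipped with its $G$-invariant probability measure $\mu$ and a translation $x\mapsto\tau x$. We write $[g,h]=ghg^{-1}h^{-1}$, $G_1=G$ and $G_{i+1}=[G,G_i]$, and we denote the identity component of $G$ by $G^0$. We use the following known results.

\begin{itemize}
\item[(A)] \textit{Multiple recurrence} \cite{Fu}. In any invertible probability preserving system, if $\mu(E)>0$ and $H\geq1$, then
\[
\liminf_{M\rightarrow\infty}\frac1M\sum_{m=1}^M\mu\Big(\bigcap_{|b|<H}S^{-bm}E\Big)>0.
\]
\item[(B)] \textit{The structure theorem} \cite{HK1}, \cite{HK2}. An ergodic system has factors $\mathcal Z_1\subset\mathcal Z_2\subset\cdots$ with the following properties. The space $L^2(\mathcal Z_1)$ is the closed span of the eigenfunctions. The factor $\mathcal Z_s$ is generated by an increasing sequence of factors isomorphic to $s$-step nilsystems, and it contains every factor isomorphic to an $s$-step nilsystem.
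\item[(C)] \textit{Characteristic factors} (the linear case of \cite{Le}). In an ergodic system, let $F_1,\dots,F_r$ be bounded functions, one of which satisfies $\E(F_i|\mathcal Z_s)=0$ for all $s$. Let $\ell_1,\dots,\ell_r:\Z^2\rightarrow\Z$ be distinct linear forms. Then the averages of $\int\prod_iF_i\circ S^{\ell_i(n,m)}\,d\mu$ over any F\o lner sequence of $\Z^2$ tend to $0$. (One of the forms may be zero, since adding the same form to all of them does not change the integral.)
\item[(D)] \textit{Ergodic nilsystems} \cite[Section 4]{BHK}. An ergodic $s$-step nilsystem can be presented so that $G$ is generated by $G^0$ and $\tau$, and we always do so. Then each $G_i$ is closed, $\Gamma\cap G_i$ is cocompact in $G_i$, and $G_i$ is connected for $i\geq2$. The eigenfunctions are the constant multiples of the characters of $G/G_2\Gamma$.
\item[(E)] \textit{Progressions in nilsystems} \cite{Zi}, \cite[Section 5]{BHK}. For an ergodic nilsystem and $H\geq2$ there is a probability measure $\widetilde\mu$ on $X^{2H-1}$, invariant under $(x_a)_{|a|<H}\mapsto(u^ax_a)_{|a|<H}$ for every $u\in G$, such that
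\[
\lim_{M\rightarrow\infty}\frac1M\sum_{n=1}^M\int\prod_{|a|<H}F_a(\tau^{an}x)\,d\mu(x)=\int\prod_{|a|<H}F_a(x_a)\,d\widetilde\mu
\]
for all continuous $F_a$. It is the Haar measure of the Hall--Petresco nilmanifold. Its marginals are equal to $\mu$, so the formula extends to bounded measurable $F_a$ by approximation in $L^1(\mu)$.
\end{itemize}

\subsubsection*{An auxiliary lemma on commutators}
The following lemma will supply the phase $e(\beta ab)$. The argument is a standard one in the theory of nilsystems; compare the end of \cite{Zi}.

\begin{lem}
Let $(G/\Gamma,\mu,\tau)$ be an ergodic $s$-step nilsystem with $s\geq2$. Let $\chi$ be a non-trivial continuous character of $G_s$ which is trivial on $\Gamma\cap G_s$. Then there is a one-parameter subgroup $(u_r)_{r\in\R}$ of $G_{s-1}$ such that $\chi([\tau,u_r])=e(r)$.
\label{lem:comm}
\end{lem}
\begin{proof}
For $g\in G$ and $u\in G_{s-1}$ put $\langle g,u\rangle:=\chi([g,u])$. Since $G_s$ is central, this is a continuous character in each variable. If $\langle\tau,\cdot\rangle$ is non-trivial on the identity component of $G_{s-1}$, then it is non-trivial on some one-parameter subgroup, and it suffices to rescale the parameter.

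Suppose instead that it is trivial on this component. Then it is trivial on all of $G_{s-1}$. Indeed, for $s\geq3$ this group is connected, and for $s=2$ it is generated by $G^0$ and $\tau$.

Let $\gamma\in\Gamma\cap G_{s-1}$. The character $\langle\cdot,\gamma\rangle$ of $G$ is trivial on $\Gamma$ and at $\tau$. So it defines a continuous $\tau$-invariant function on $G/\Gamma$, which equals $1$ by ergodicity. Hence, for every $g\in G$, the character $\langle g,\cdot\rangle$ is trivial on the cocompact subgroup $\Gamma\cap G_{s-1}$. It follows that this character is uniformly close to $1$, and therefore trivial, when $g$ is close to the identity. Thus $\langle g,\cdot\rangle$ is trivial for $g\in G^0$ and for $g=\tau$, and so for all $g\in G$. This says that $\chi$ is trivial on $[G,G_{s-1}]=G_s$, a contradiction.
\end{proof}

\subsubsection*{Proof of Proposition \ref{prop:tame}}
Let $F\neq0$ be $B$-tame and orthogonal to the eigenfunctions. We call an open arc $U\subset\T$ \textit{$H$-short} if its length $|U|$ satisfies $2H|U|<\|r\|$ for all $r\in U$. Countably many such arcs cover $\T\setminus\{0\}$. If $U$ is $H$-short, then
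\begin{equation}
t(y),\ t(S^ny),\ t(S^my)\in U\quad\Longrightarrow\quad\text{\eqref{eq:window} holds},
\label{eq:short}
\end{equation}
because in that case $\|n\sqrt2\|,\|m\sqrt2\|\leq|U|$. We derive a contradiction in each of two cases.

\medskip
\noindent\textit{First case: $\E(F|\mathcal Z_s)=0$ for all $s$.} The real and imaginary parts of $F$ are $B$-tame and have the same property. After changing $B$, we may therefore assume that $F$ is real, non-zero and bounded by $1$. Write $\E(F^2|t)=\kappa\circ t$, and choose a Lebesgue point $t_*\neq0$ of $\kappa$ with $\kappa(t_*)>0$.

Fix $H$, and let $U$ be an $H$-short arc of length $\delta$ centred at $t_*$. Define
\[
W_{n,m}:=1_U(t)\,1_U(t\circ S^n)\,1_U(t\circ S^m)
\]
and the Riesz product
\[
R_{n,m}:=W_{n,m}\prod_{0<|a|,|b|<H}\big(1+\sgn(ab)\,F\circ S^{an+bm}\big)\geq0.
\]
By \eqref{eq:short} and tameness, every admissible pair satisfies
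\begin{equation}
\sum_{a,b}w_aw_b\int R_{n,m}\cdot(F\circ S^{an+bm})\,d\mu\leq B\int R_{n,m}\,d\mu.
\label{eq:riesz}
\end{equation}
For each $M$ choose $n_M$ so large that all the pairs with $n_M<n\leq n_M+M$ and $1\leq m\leq M$ are admissible. These squares form a F\o lner sequence. We average \eqref{eq:riesz} over them, expand the products and let $M\rightarrow\infty$.

The linear forms $0$, $n$, $m$ and $an+bm$ (with $ab\neq0$) are distinct. By (C), every term in which some $F\circ S^{an+bm}$ occurs to the first power tends to $0$. On the right of \eqref{eq:riesz} only $B\int W_{n,m}\,d\mu$ remains. On the left only the terms
\[
|w_aw_b|\int W_{n,m}\cdot(F^2\circ S^{an+bm})\,d\mu=|w_aw_b|\,K_{a,b}(n\sqrt2,m\sqrt2)
\]
remain, where
\[
K_{a,b}(r_1,r_2):=\int_\T1_U(r)1_U(r+r_1)1_U(r+r_2)\,\kappa(r+ar_1+br_2)\,dr.
\]
Here we have used that $W_{n,m}$ is a function of $t$. The function $K_{a,b}$ is continuous on $\T^2$, and the points $(n\sqrt2,m\sqrt2)$ become equidistributed along our squares. The same computation with $\kappa$ replaced by $1$ shows that the average of $\int W_{n,m}\,d\mu$ tends to $\delta^3$. In the limit we obtain
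\begin{equation}
\sum_{a,b}|w_aw_b|\,\frac1{\delta^3}\int_{U^3}\kappa\big((1-a-b)t_0+at_1+bt_2\big)\,dt_0\,dt_1\,dt_2\leq B.
\label{eq:limit}
\end{equation}
When $t_0,t_1,t_2$ are independent and uniform in $U$, the argument of $\kappa$ lies within $2H\delta$ of $t_*$. Its distribution has density at most $1/\delta$, as one sees by fixing $t_0$ and $t_2$. Since $t_*$ is a Lebesgue point, each normalized integral in \eqref{eq:limit} tends to $\kappa(t_*)$ as $\delta\rightarrow0$. Therefore
\[
\kappa(t_*)\Big(\sum_a|w_a|\Big)^2\leq B
\]
for every $H$, which contradicts part $(ii)$ of Lemma \ref{lem:saw}.

\medskip
\noindent\textit{Second case: $\E(F|\mathcal Z_s)\neq0$ for some $s$.} Take the least such $s$. Then $s\geq2$, because $F$ is orthogonal to the eigenfunctions. By (B) there is a factor $X=G/\Gamma$, which is an ergodic $s$-step nilsystem, such that $\E(F|X)$ and $\E(e(t)|X)$ are both non-zero. The latter is an eigenfunction with the same eigenvalue as $e(t)$, so by ergodicity it is a constant multiple of $e(t)$. Hence $t$ is a function on $X$, and so is the indicator of the condition \eqref{eq:window}. Taking conditional expectations in \eqref{eq:tame}, we see that $F_X:=\E(F|X)$ is $B$-tame on $X$. By (D), we may take $t$ to be continuous and $G_2$-invariant.

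The factor $G/G_s\Gamma$ is an $(s-1)$-step nilsystem, so it is contained in $\mathcal Z_{s-1}$. Thus $F_X$ is orthogonal to the $G_s$-invariant functions. Decomposing $F_X$ under the compact abelian group $G_s/(\Gamma\cap G_s)$, we find a non-trivial character $\chi$ of this group such that
\[
F_\chi(x):=\int\overline{\chi(z)}\,F_X(zx)\,dz
\]
is not zero in $L^2(X)$. It satisfies $F_\chi(zx)=\chi(z)F_\chi(x)$ for $z\in G_s$. The elements of $G_s$ commute with $\tau$ and preserve both $\mu$ and $t$, so $F_\chi$ is also $B$-tame. Fix a number $c\neq0$ in the essential range of $F_\chi$, and let $(u_r)$ be given by Lemma \ref{lem:comm}.

Let $H\geq2$, $\beta:=1/(4H)$ and $\varepsilon>0$. There is an $H$-short arc $U$ such that
\[
E:=\{x\in X:\ t(x)\in U,\ |F_\chi(x)-c|<\varepsilon\}
\]
has positive measure. By (A) there is $\sigma>0$ such that
\begin{equation}
\mu\Big(\bigcap_{|b|<H}\tau^{-bm}E\Big)\geq\sigma
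\label{eq:rec}
\end{equation}
for infinitely many $m\geq1$. Put $u:=u_{\beta/m}$ and $E':=\bigcap_{|a|<H}u^{-a}E$. As $m\rightarrow\infty$ the element $u$ tends to the identity, so $\mu(E\setminus E')\rightarrow0$. We fix an $m$ for which \eqref{eq:rec} holds and $\mu(E\setminus E')<\sigma/(2H)$. Then
\[
E'':=\bigcap_{|b|<H}\tau^{-bm}E'
\]
has positive measure, and $u^a\tau^{bm}x\in E$ whenever $x\in E''$ and $|a|,|b|<H$.

Since $[\tau,u]$ lies in the central subgroup $G_s$, we have
\[
\tau^{bm}u^a=[\tau,u]^{abm}\,u^a\tau^{bm},\qquad\chi\big([\tau,u]^{abm}\big)=e(\beta ab).
\]
It follows that, for $|a|<H$, the set $u^aE''$ is contained in
\[
E_a:=\big\{x:\ t(\tau^{bm}x)\in U\ \text{ and }\ |F_\chi(\tau^{bm}x)-c\,e(\beta ab)|<\varepsilon\ \text{ for all }|b|<H\big\}.
\]
The invariance in (E) gives
\[
\widetilde\mu\Big(\prod_{|a|<H}E_a\Big)\geq\widetilde\mu\Big(\prod_{|a|<H}u^aE''\Big)=\widetilde\mu\Big(\prod_{|a|<H}E''\Big),
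\]
and the last quantity is positive by the limit formula in (E) together with (A). Using the limit formula once more, we see that $\bigcap_{|a|<H}\tau^{-an}E_a$ has positive measure for infinitely many $n$. We choose one such $n$ for which $(n,m)$ is admissible.

For $x$ in this intersection, the points $t(x)$, $t(\tau^nx)$ and $t(\tau^mx)$ belong to $U$, and
\[
|F_\chi(\tau^{an+bm}x)-c\,e(\beta ab)|<\varepsilon\qquad(|a|,|b|<H).
\]
By \eqref{eq:short}, the function $F_\chi$ satisfies \eqref{eq:tame} at almost every such $x$. Part $(iii)$ of Lemma \ref{lem:saw} now yields
\[
B\geq|c|(\pi\log H-24)-\varepsilon\Big(\sum_a|w_a|\Big)^2.
\]
The number $c$ depends neither on $\varepsilon$ nor on $H$. Letting $\varepsilon\rightarrow0$ and then $H\rightarrow\infty$, we reach a contradiction. This proves Proposition \ref{prop:tame}, and with it Theorems \ref{thm:colour}--\ref{thm:main}. \qed

\end{document}
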